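\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Bc}{\mathrm{Bc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Denominators of the Buchstaber Genus of String Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Buchstaber genus is integral on String manifolds of dimension less than $56$, that it fails to be integral on a String manifold of dimension $112$, and that its largest denominator in a dimension $n$ divisible by $4$ is $2^{n/14+O(\log n)}$.
\end{abstract}

\section{Introduction}

This paper answers the question of whether the Buchstaber genus is integral on all String manifolds. This genus is attached to Buchstaber's three-parameter family of two-valued formal groups. Let $R=\Z[a_1,a_2,a_3]$, and let $f(z)=z+\dots$ be the odd power series satisfying
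\[
(f')^2=P(f^2),\qquad P(Y)=1-a_1Y+a_2Y^2-a_3Y^3.
\]
For a closed oriented smooth manifold $M$ with total Pontryagin class $\prod(1+z_i^2)$, the genus is
\[
\Bc(M)=\Big\langle\prod_i\frac{z_i}{f(z_i)},[M]\Big\rangle\in R\otimes\Q,
\]
and a value is called \emph{integral} if it lies in $R$. The signs attached to the $a_i$ have no effect on integrality. At $a_3=0$ one recovers the Ochanine genus.

Buchstaber and Kornev proved that $\Bc$ is integral on Spin manifolds of dimension less than $24$, and they used a manifold of Anderson, Brown, and Peterson to show that this bound is sharp \cite{BK,ABP}. They also proved that $\Bc$ is integral on String manifolds through dimension $24$ \cite[Theorems 2.8.1 and 2.8.2]{BK}. A String structure therefore removes the first obstruction, and these results leave open whether it removes all of them. We find that it does so in a much longer range, but not in general.

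The following three theorems give the details.

\begin{thm}\label{thm:integral}
If $M$ is a closed String manifold of dimension less than $56$, then $\Bc(M)\in R$.
\end{thm}

\begin{thm}\label{thm:example}
There is a closed String submanifold $M\subset\CP^{41}\times\CP^{17}\times\CP^{8}$ of dimension $112$ with $\Bc(M)\notin R$. The value of $\Bc(M)$ at $(a_1,a_2,a_3)=(-3,3,-1)$ is an odd multiple of $\frac1{16}$.
\end{thm}

Only powers of $2$ occur as denominators. Let $e(n)$ be the least $e\geq0$ such that $2^e\Bc(M)\in R$ for every closed String $n$-manifold $M$.

\begin{thm}\label{thm:growth}
We have $e(n)\leq n/14$ for all $n$. As $n$ tends to infinity through multiples of $4$,
\[
e(n)=\frac n{14}+O(\log n).
\]
\end{thm}

The first dimension in which integrality fails thus lies between $56$ and $112$. We do not determine it exactly.

\section{Reductions}

Throughout, $\nu$ is the $2$-adic valuation. For a polynomial over $\Q$ it denotes the least valuation of a coefficient, and by Gauss's lemma it is additive on products. We write $\alpha(j)$ for the number of ones in the binary expansion of $j$, so that
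\begin{equation}\label{eq:binom}
-\nu\binom{1/2}{j}=j+\nu(j!)=2j-\alpha(j).
\end{equation}
This is an increasing function of $j$.

\subsection{Reduction to the Prime $2$}

The following standard consequence of Quillen's theorem is included for completeness.

\begin{lem}\label{lem:odd}
For every closed oriented manifold $M$, we have $\Bc(M)\in R[\frac12]$.
\end{lem}

\begin{proof}
The series $x=1/f^2$ and $y=-f'/f^3$ satisfy
\[
y^2=x^3-a_1x^2+a_2x-a_3,\qquad \frac{dx}{2y}=dz.
\]
In the parameter $\tau=-x/y$, the formal group law of this Weierstrass curve is defined over $R$ \cite[IV.1]{Silverman}, and its logarithm is $z$. Since $\tau=f/\sqrt{P(f^2)}$, the parameters $\tau$ and $f$ differ by a strict isomorphism defined over $R[\frac12]$. The formal group law with exponential $f$ is therefore defined over $R[\frac12]$. By Quillen's theorem \cite{Quillen}, $\Bc$ maps the complex bordism ring into $R[\frac12]$. That ring surjects onto oriented bordism modulo torsion \cite{StongNotes}.
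\end{proof}

From now on we work over $R_{(2)}=\Z_{(2)}[a_1,a_2,a_3]$.

\subsection{The Square of the Characteristic Series}

Put $t=z^2$, and define $Y$, $F$, and $\lambda_m$ by
\[
Y(t)=f(z)^2,\qquad F(t)=\frac{t}{Y(t)},\qquad
\Lambda(t)=\frac{tF'(t)}{F(t)}=\sum_{m\geq1}\lambda_mt^m.
\]

\begin{lem}\label{lem:lambda}
The series $F$ has coefficients in $R_{(2)}$. Modulo $2$,
\[
\lambda_2\equiv a_1^2,\qquad\lambda_3\equiv a_3,\qquad
\lambda_5\equiv a_1^2a_3,\qquad\lambda_7\equiv a_2^2a_3.
\]
\end{lem}

\begin{proof}
The equation for $f$ becomes
\begin{equation}\label{eq:ode}
t\,(Y')^2=Y\,P(Y).
\end{equation}
Write $Y=t+\sum_{m\geq2}Y_mt^m$. The coefficient of $t^m$ in \eqref{eq:ode} expresses $(2m-1)Y_m$ as a polynomial over $R$ in the earlier coefficients. Hence $Y$ and $F$ are defined over $R_{(2)}$. For $m=2$ we get $3Y_2=-a_1$.

Differentiate \eqref{eq:ode} and cancel the unit $Y'$. This gives $Y'\equiv1+a_2Y^2$ modulo $2$, and in particular $Y_3\equiv a_2$. Since $\Lambda=1-tY'/Y$, we obtain
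\[
\Lambda+\Lambda^2\equiv\frac{t(1+a_2Y^2)}{Y}+\frac{tP(Y)}{Y}\equiv a_1t+a_3tY^2.
\]
The even part of this congruence says that $\lambda_{2m}\equiv\lambda_m^2$. The odd part says that $\lambda_1\equiv a_1$ and that $\lambda_{2m+1}\equiv a_3Y_m^2$ for $m\geq1$, where $Y_1=1$.
\end{proof}

Let $K$ be the multiplicative sequence of $F$. It has coefficients in $R_{(2)}$, and
\[
\Bc(M)=\big\langle\sqrt{K(p(M))},[M]\big\rangle,
\]
where square roots are always taken with constant term $1$. If $s_m$ are the Newton polynomials of $h=1+h_1+h_2+\dots$, then $\log K(h)=\sum\lambda_ms_m/m$. The coefficient of $h_m$ in $K(h)$ is therefore $(-1)^{m-1}\lambda_m$. When $h_1=0$, we have $s_2=-2h_2$, $s_3=3h_3$, and $s_5=5h_5-5h_2h_3$. Together with Lemma~\ref{lem:lambda}, this gives the following.

\begin{cor}\label{cor:h2h3}
The coefficient of $h_2h_3$ in $K(h)$ is $-\lambda_2\lambda_3-\lambda_5$, which lies in $2R_{(2)}$.
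\end{cor}

\subsection{Stiefel--Whitney Classes of String Bundles}

We need a small part of Stong's computation of the cohomology of $BString$ \cite{StongBO}, and we recall it directly. A String bundle has $w_1=w_2=w_4=0$, and hence $w_i=0$ for $0<i<8$. The Wu formula then reads
\[
Sq^iw_m=\binom{m-1}{i}w_{m+i}\quad(0<i<8),\qquad
Sq^8w_m=w_8w_m+\binom{m-1}{8}w_{m+8}.
\]
It follows successively that all of the classes
\begin{gather*}
w_9=Sq^2w_7,\quad w_{10}=Sq^4w_6,\quad w_{11}=Sq^1w_{10},\\
w_{13}=Sq^2w_{11},\quad w_{17}=Sq^4w_{13},\quad w_{18}=Sq^8w_{10},\\
w_{19}=Sq^1w_{18},\quad w_{21}=Sq^2w_{19},\quad w_{25}=Sq^4w_{21}
\end{gather*}
vanish. Table~\ref{tab:squares} records the first four squares of the remaining even classes through degree $26$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $w_8$ & $w_{12}$ & $w_{14}$ & $w_{16}$ & $w_{20}$ & $w_{22}$ & $w_{24}$ & $w_{26}$\\ \hline
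$Sq^1$ & 0 & 0 & $w_{15}$ & 0 & 0 & $w_{23}$ & 0 & $w_{27}$\\ \hline
$Sq^2$ & 0 & $w_{14}$ & 0 & 0 & $w_{22}$ & 0 & $w_{26}$ & 0\\ \hline
$Sq^3$ & 0 & $w_{15}$ & 0 & 0 & $w_{23}$ & 0 & $w_{27}$ & 0\\ \hline
$Sq^4$ & $w_{12}$ & 0 & 0 & $w_{20}$ & 0 & $w_{26}$ & $w_{28}$ & 0\\ \hline
\end{tabular}
\caption{Steenrod squares for a String bundle}
\label{tab:squares}
\end{table}

\subsection{A Square Root of the Pontryagin Class}

The total Pontryagin class of a String bundle has an integral square root through degree $24$. The construction is modeled on that of integral characteristic classes for Spin bundles, which goes back to Thomas \cite{ThomasSpin}. Let $\rho_2$ and $\rho_4$ denote reduction of coefficients, let $\theta$ be induced by the inclusion $\Z/2\to\Z/4$, and let $\mathfrak P$ be the Pontryagin square. We use the following special case of a formula of Wu.

\begin{thm}[Wu; see {\cite[Theorem C]{ThomasGrass}}]\label{thm:Wu}
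If the Stiefel--Whitney classes of a real vector bundle vanish in all odd degrees less than $2i$, then
\[
\mathfrak P(w_{2i})=\rho_4(p_i)+\theta\Big(\sum_{j=0}^{i-1}w_{2j}w_{4i-2j}\Big).
\]
\end{thm}

\begin{lem}\label{lem:root}
On a String manifold $M$ there are integral classes
\[
A=1+h_2+\dots+h_6,\qquad D=\sum_{m\geq7}D_m,
\]
with $h_i$ of degree $4i$ and $D_m$ of degree $4m$, such that
\[
p(M)=A^2(1+D),\qquad\rho_2(h_i)=w_{4i}.
\]
Moreover,
\[
\rho_2(D_7)=w_{14}^2,\quad
\rho_2(D_{11})=w_{22}^2+w_8^2w_{14}^2,\quad
\rho_2(D_{13})=w_{26}^2+w_{12}^2w_{14}^2,
\]
and $\rho_2(D_m)=0$ for the other $m\leq13$.
\end{lem}

\begin{proof}
Since $p_1=0$ and $w_4=0$, we start with $h_1=0$. Suppose that $h_1,\dots,h_{i-1}$ have been chosen, where $2\leq i\leq6$, and put
\[
q=p_i-\sum_{0<l<i}h_lh_{i-l}.
\]
The odd Stiefel--Whitney classes vanish through degree $13$, so Theorem~\ref{thm:Wu} applies. We also have $w_2=w_6=w_{10}=0$. The left side of Wu's formula is therefore $\rho_4(h_{i/2}^2)$ for $i$ even and $0$ for $i$ odd, and only even $j$ contribute on the right. The formula reduces to
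\[
\rho_4(q)=\theta(w_{4i}).
\]
Thus $q=2h$ for an integral class $h$, and $\rho_2(h)-w_{4i}$ lies in the kernel of $\theta$. This kernel is the image of $Sq^1=\rho_2\beta$, where $\beta$ is the integral Bockstein. Since $2\beta=0$, we may alter $h$ by a Bockstein to obtain $h_i$ with $2h_i=q$ and $\rho_2(h_i)=w_{4i}$.

Now $A^2$ agrees with $p(M)$ through degree $24$, and we set $1+D=p(M)/A^2$. Since $\rho_2(p_i)=w_{2i}^2$, the class $\rho_2(1+D)$ is the square of $(\sum_iw_{2i})/\rho_2(A)$. Through degree $26$ this quotient is
\[
1+(w_{14}+w_{22}+w_{26})(1+w_8+w_{12}),
\]
which gives the stated reductions.
\end{proof}

Put $U=K(1+D)-1$. This class has coefficients in $R_{(2)}$ and begins in degree $28$. Products of the $D_m$ begin in degree $56$, so
\begin{equation}\label{eq:U}
U=\sum_m(-1)^{m-1}\lambda_mD_m\qquad\text{in degrees less than }56.
\end{equation}
Since $K(p(M))=K(A)^2(1+U)$, the binomial series gives our basic formula.

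\begin{cor}\label{cor:formula}
For a closed String $n$-manifold $M$,
\[
\Bc(M)=\sum_{0\leq j\leq n/28}\binom{1/2}{j}\big\langle K(A)\,U^j,[M]\big\rangle,
\]
and each bracket lies in $R_{(2)}$.
\end{cor}

\section{String Manifolds of Dimension Less Than $56$}

In this range Corollary~\ref{cor:formula} has only the terms $j=0$ and $j=1$. We must show that $\langle K(A)U,[M]\rangle$ is even, which is a statement about Stiefel--Whitney numbers.

\subsection{The Stiefel--Whitney Numbers}

\begin{lem}\label{lem:numbers}
Let $M$ be a closed String manifold of dimension less than $56$. Let $u$ be a monomial in $w_8,w_{12},w_{16},w_{20},w_{24}$, and let $y$ be one of $w_{14},w_{22},w_{26}$. Then $\langle uy^2,[M]\rangle=0$, except possibly when $uy^2=w_8w_{12}w_{14}^2$.
\end{lem}

\begin{proof}
The Wu classes $v_2$ and $v_4$ of $M$ vanish, so $Sq^2$ and $Sq^4$ map trivially into the top degree. It is enough to write $uy^2$ as a sum of classes in their images. All of the identities below follow from Table~\ref{tab:squares} and the Cartan formula.

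If $u$ is a monomial in $w_8$, $w_{16}$, and $w_{12}^2$, then $Sq^1u=Sq^2u=0$, and
\[
uw_{14}^2=Sq^2(uw_{12}w_{14}),\quad
uw_{22}^2=Sq^2(uw_{20}w_{22}),\quad
uw_{26}^2=Sq^2(uw_{24}w_{26}).
\]
We may assume that $uy^2$ has degree at most $52$. The cases that remain are then $y=w_{14}$ with $u$ equal to $w_{12}$, $w_{20}$, $w_{24}$, or $w_8w_{12}$. For the first three, we have
\begin{align*}
w_{12}w_{14}^2&=Sq^4(w_8w_{14}^2),\\
w_{20}w_{14}^2&=Sq^4(w_{16}w_{14}^2),\\
w_{24}w_{14}^2&=Sq^2(w_{12}w_{14}w_{24})+Sq^4(w_8w_{14}w_{26}).\qedhere
\end{align*}
\end{proof}

\subsection{Integrality}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
By \eqref{eq:U} and Lemma~\ref{lem:root}, the reduction of $\langle K(A)U,[M]\rangle$ modulo $2$ is a linear combination over $\F_2[a_1,a_2,a_3]$ of the numbers in Lemma~\ref{lem:numbers}. The exceptional monomial $w_8w_{12}w_{14}^2$ arises only from $h_2h_3D_7$, and the coefficient of this class is even by Corollary~\ref{cor:h2h3}. Hence $\langle K(A)U,[M]\rangle\in2R_{(2)}$, and Corollary~\ref{cor:formula} gives $\Bc(M)\in R_{(2)}$. By Lemma~\ref{lem:odd}, we have $\Bc(M)\in R_{(2)}\cap R[\frac12]=R$.
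\end{proof}

\begin{remark}
Apart from the $2$-integrality of $F$, the argument at $2$ uses only the congruence $\lambda_5\equiv\lambda_2\lambda_3$, and it uses this only in dimension $48$.
\end{remark}

\section{String Manifolds of Dimension $28\cdot2^N$}

\subsection{A Family of Complete Intersections}

Our examples are smooth complete intersections in products of projective spaces, a source of String manifolds also used by Chen and Han \cite{ChenHan}. Let $k=2^N$ with $N\geq2$, and put
\begin{align*}
(r_1,r_2,r_3)&=\big(k-1,\ \tfrac k2-1,\ \tfrac k4-1\big),\\
(n_1,n_2,n_3)&=(14+9r_1,\ 8+9r_2,\ 8+9r_3).
\end{align*}
Let $x_1,x_2,x_3$ be the hyperplane classes of $X=\CP^{n_1}\times\CP^{n_2}\times\CP^{n_3}$, and write $L(\ell)$ for the line bundle with first Chern class $\ell$. The six linear forms
\begin{align*}
\ell_1&=x_1+x_2+x_3,&\ell_2&=x_1-x_2+2x_3,&\ell_3&=x_1+2x_2-x_3,\\
\ell_4&=2x_1+x_2+x_3,&\ell_5&=2x_1-x_2-x_3,&\ell_6&=2x_1-x_2-x_3
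\end{align*}
satisfy
\begin{equation}\label{eq:gram}
\sum_j\ell_j^2=15x_1^2+9x_2^2+9x_3^2.
\end{equation}
Let $M_k\subset X$ be the zero set of a transverse smooth section of
\[
V=\bigoplus_{j=1}^6L(\ell_j)\oplus\bigoplus_{i=1}^3r_iL(3x_i).
\]
It has real dimension $28k$. Its stable tangent bundle is the restriction of
\[
\xi=\sum_i(n_i+1)L(x_i)-V.
\]

We regard characteristic classes of $\xi$ as power series in $x_1,x_2,x_3$, and the degree of a term in such a series will mean its polynomial degree. For a power series $\varphi$, the number $\langle\varphi,[M_k]\rangle$ is the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ in $\varphi\,e(V)$, where
\[
e(V)=\prod_j\ell_j\prod_i(3x_i)^{r_i}
\]
is the Euler class.

Let $\sigma$ be the sum of the six monomials obtained from $x_1^4x_2^2x_3$ by permuting the variables. Modulo $2$, it is a Moore determinant, and so it is the product of the seven nonzero linear forms $v$ over $\F_2$. Put
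\[
\Delta=\prod_{v\neq0}(1+v)\in\F_2[x_1,x_2,x_3].
\]
The polynomial $\prod_v(T+v)$, taken over all eight forms, is additive in $T$. Thus $\Delta$ has components only in degrees $0,4,6,7$, and its odd part is $\sigma$.

\begin{lem}\label{lem:Mk}
The manifold $M_k$ admits a String structure. There is a power series $g$ with constant term $1$ such that $c(\xi)\equiv\Delta g^2$ modulo $2$. In particular, $w_{14}(M_k)=\rho_2(\sigma)$. Finally,
\[
\langle\sigma^{2k},[M_k]\rangle=8\cdot3^{r_1+r_2+r_3}.
\]
\end{lem}

\begin{proof}
Reduce the Chern roots of $\xi$ modulo $2$. The form $x_i$ occurs with the odd multiplicity $n_i+1-r_i$. The form $x_2+x_3$ occurs with multiplicity $-3$, and the other three nonzero forms occur with multiplicity $-1$. This proves that $c(\xi)\equiv\Delta g^2$.

In particular $c_1(\xi)$ is even, so $\xi$ is Spin. By \eqref{eq:gram},
\[
p_1(\xi)=\sum_i(n_i+1-9r_i)x_i^2-\sum_j\ell_j^2=0.
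\]
Since $H^4(X;\Z)$ is torsion free, $\frac12p_1(\xi)=0$, and $\xi$ is String.

In the lexicographic order, the leading term of $\sigma^{2k}e(V)$ is the product of the leading terms of the factors, namely
\[
8\cdot3^{r_1+r_2+r_3}\,x_1^{8k+6+r_1}x_2^{4k+r_2}x_3^{2k+r_3}.
\]
The three exponents are $n_1,n_2,n_3$, which proves the last statement.
\end{proof}

\subsection{The Case of Dimension $112$}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We take $M=M_4$, for which $(r_i)=(3,1,0)$ and $(n_i)=(41,17,8)$. At $(a_1,a_2,a_3)=(-3,3,-1)$, we have $P(Y)=(1+Y)^3$ and $f(z)=z/\sqrt{1-z^2}$. Thus $F(t)=1-t$. If $E$ and $O$ are the even and odd parts of $c(\xi)$, then
\[
K(p(\xi))=E^2-O^2.
\]
By Lemma~\ref{lem:Mk}, we have $E\equiv(\Delta+\sigma)g^2$ and $O\equiv\sigma g^2$ modulo $2$.

Choose an integral power series $S$, congruent to $O$ modulo $2$, whose lowest homogeneous component is $\sigma$. Then $S^2\equiv O^2$ modulo $4$, so
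\[
E^2-O^2+S^2=E^2(1-4u)
\]
for an integral series $u$ without constant term. The series $\sqrt{1-4u}$ is integral and is congruent to $1$ modulo $2$. Hence $G=E\sqrt{1-4u}$ is integral, $G\equiv E$ modulo $2$, and $E^2-O^2=G^2-S^2$. Through degree $56$,
\begin{equation}\label{eq:expansion}
\sqrt{G^2-S^2}=G-\frac{S^2}{2G}-\frac{S^4}{8G^3}-\frac{S^6}{16G^5}-\frac{5\,\sigma^8}{128}.
\end{equation}
Evaluate this on $[M]$. The first three terms have valuation at least $-3$, and by Lemma~\ref{lem:Mk} the last has valuation exactly $-4$. It remains to show that $\langle S^6G^{-5},[M]\rangle$ is even.

Modulo $2$, the series $S^6G^{-5}$ is the product of $\Delta+\sigma$ with a square, and
\[
x_1x_2x_3\,e(V)\equiv\sigma\,(x_2+x_3)^2\,x_1^3x_2.
\]
The parity in question is therefore the coefficient of $x_1^{39}x_2^{17}x_3^{9}$ in a series of the form $(\sigma\Delta+\sigma^2)\psi^2$. Now
\[
\sigma\Delta\equiv\prod_{v\neq0}(v+v^2)\equiv\sigma(x_1+x_1^2,\ x_2+x_2^2,\ x_3+x_3^2).
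\]
Each of the six summands on the right involves only even powers of two of the variables. Consequently $(\sigma\Delta+\sigma^2)\psi^2$ contains no monomial with three odd exponents, and the coefficient is zero.

The value of \eqref{eq:expansion} on $[M]$ thus has valuation $-4$. By Lemma~\ref{lem:odd}, it is an odd multiple of $\frac1{16}$.
\end{proof}

\subsection{The Case of Large Dimension}

For $k\geq8$, the last term of Corollary~\ref{cor:formula} dominates without any parity argument, and we can keep the parameters general.

\begin{thm}\label{thm:large}
If $k=2^N$ with $N\geq3$, then $2^{2k-4}\Bc(M_k)$ lies in $R$, and
\[
2^{2k-4}\Bc(M_k)\equiv(a_2^2a_3)^k\pmod 2.
\]
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:root} and~\ref{lem:Mk}, the class $D_7-\sigma^2$ is divisible by $2$. Squaring $N$ times shows that $D_7^k-\sigma^{2k}$ is divisible by $2^{N+1}$, and hence by $16$. Thus $\langle D_7^k,[M_k]\rangle$ has valuation $3$. The term $j=k$ of Corollary~\ref{cor:formula} is
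\[
\binom{1/2}{k}\lambda_7^k\,\langle D_7^k,[M_k]\rangle.
\]
By \eqref{eq:binom}, this is $2^{4-2k}\lambda_7^k$ times a unit of $\Z_{(2)}$. Every other term has valuation at least
\[
\alpha(k-1)-2(k-1)=N+2-2k\geq5-2k.
\]
The result follows from Lemmas~\ref{lem:odd} and~\ref{lem:lambda}.
\end{proof}

\begin{cor}
For any integer values of $a_1,a_2,a_3$ with $a_2a_3$ odd, the Buchstaber genus has unbounded denominators on String manifolds.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Lemma~\ref{lem:odd}, Corollary~\ref{cor:formula}, and \eqref{eq:binom} give
\[
e(n)\leq2\lfloor n/28\rfloor\leq n/14.
\]

For the lower bound, let $n\geq8$ be divisible by $4$, and write $n=224q+n_0$ with $8\leq n_0<232$. For $m=2,3$, there is a closed almost parallelizable $4m$-manifold with $p_m\neq0$ \cite{MilnorKervaire}. It is String, and its genus is a nonzero multiple of $\lambda_m$, which is nonzero by Lemma~\ref{lem:lambda}. Taking products, we fix a String manifold $B_{n_0}$ of dimension $n_0$ with nonzero genus for each of the finitely many possible $n_0$. Let $C$ be the largest of the valuations $\nu(\Bc(B_{n_0}))$.

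Write $q=\sum_{i\in I}2^i$ in binary. The String manifold
\[
M=B_{n_0}\times\prod_{i\in I}M_{2^{i+3}}
\]
has dimension $n$, and Theorem~\ref{thm:large} gives
\[
e(n)\geq-\nu(\Bc(M))\geq\sum_{i\in I}(2^{i+4}-4)-C=16q-4\alpha(q)-C.
\]
Since $16q=(n-n_0)/14$ and $\alpha(q)=O(\log n)$, the theorem follows.
\end{proof}

\end{document}
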